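\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[teo]{Definition}
\newtheorem{nota}[teo]{Remark}
\newtheorem{ej}[teo]{Examples}

\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\IDer}{IDer}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Id}{Id}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}

\title{On the decomposition of Hasse--Schmidt derivations\\ modulo arbitrary ideals}
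\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Narv\'aez Macarro and Tirado Hern\'andez proved that a multi-variate
Hasse--Schmidt derivation, truncated modulo a monomial ideal, is a product of
substituted uni-variate ones. We determine exactly which ideals have this
property, in the graded setting over any commutative ring, and without
gradings over any Dedekind domain or Artinian ring: the quotient must be
projective and its Frobenius kernels must lift to the base. Without gradings,
the criterion fails over a regular ring of dimension three.

\bigskip
\noindent Keywords: Hasse--Schmidt derivation, integrable derivation, Hopf
algebra, Frobenius map.

\noindent {\sc MSC: 13N15, 16T05, 14L05.}
\end{abstract}

\section*{Introduction}

Consider a commutative algebra $A$ over a commutative ring $k$, and a quotient
$R=k[s_1,\dots,s_r]/\mathfrak a=k\oplus\m$ in which the ideal $\m$ generated by
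the variables is nilpotent. An \emph{$R$-variate Hasse--Schmidt derivation}
(HS-derivation) of $A$ is an $R$-algebra automorphism of $A\otimes_kR$ which is
the identity modulo $\m$. The simplest examples are the \emph{elementary} ones,
$$E(x)=\Id+E_1x+\cdots+E_nx^n,$$
where $E$ is a uni-variate HS-derivation of length $n$ and $x\in\m$ satisfies
$x^{n+1}=0$. The structure theorem of Narv\'aez Macarro and Tirado Hern\'andez
\cite[Theorem 3.2]{NT} says that, if $\mathfrak a$ is a \emph{monomial} ideal,
then every $R$-variate HS-derivation is a product of elementary ones. They
deduce that $m$-integrable derivations are closed under brackets. Their proof
rests on an ordering of the rays of $\N^r$, and one may ask for which ideals
the theorem is actually true.

\medskip
It is not true for all of them. Take $R=\Z[s,t]/(s^2-2t,st,t^2)$. For any
derivation $\delta$, the operator $\Id+\delta s+\delta^2t$ is an $R$-variate
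HS-derivation. An element $x=as+bt$ with $a\ne0$ has $x^2\neq0$. So, if our
operator is a product of elementary ones, the coefficient of $s$ shows that
$\delta$ is $2$-integrable, which need not be the case. The trouble is that $s$
has square zero modulo $2$, but does not lift to an element of square zero.
This suggests the following condition.

\begin{itemize}
\item[(F)] For every map from $k$ to a perfect field $K$ of characteristic
$p>0$ and every $n\geq1$, the space $\{z\in\m\otimes_kK\mid z^{p^n}=0\}$ is
spanned by the images of the $x\in\m$ with $x^{p^n}=0$.
\end{itemize}

Our main result (Theorems \ref{graded} and \ref{ungraded}) is that \emph{the
decomposition theorem holds for $R$ and all $A$ if and only if $\m$ is a
projective $k$-module and {\rm(F)} is satisfied}. We prove this in two settings:
\begin{enumerate}
\item $k$ is any commutative ring, $R$ is graded, and the elements $x$, both in
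the factors and in (F), are required to be homogeneous;
\item $R$ is arbitrary and $k$ is a Dedekind domain, an Artinian ring or a
$\Q$-algebra.
\end{enumerate}
Decompositions are stable under base change. So the case $k=\Z$ describes all
the ideals with integer coefficients for which the theorem holds over every
ring. For a suitable basis of $\m$, in any order, we also obtain a unique normal
form, which identifies the set of $R$-variate HS-derivations with a product of
modules of integrable derivations. One would like to merge (1) and (2) into a
statement with no hypothesis on $k$ or $R$. That statement is false (Theorem
\ref{counter}).

\medskip
Two-variable precursors of the monomial theorem are the bi-isobaric
decompositions of Ditters, Shay and Hazewinkel, see \cite[\S3]{Ha}. In one
variable, the integrability of leading coefficients goes back to Gerstenhaber
\cite{Ge}; see Briggs and Rubio y Degrassi \cite{BR} and also \cite{Ti}. Over a
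field, our question is close to the structure theory of Sweedler \cite{Sw} and
Newman \cite{Ne}. Over a \emph{perfect} field, Newman and Radford \cite{NR}, and
Kuhn \cite{Ku} in the graded case, show that the Hopf algebra cofreely generated
by an algebra depends only on its Frobenius map. The existence of decompositions
over such a field can be extracted from these works, and we do not claim it as
new. Our contribution is the criterion over rings, mixed characteristic
included. It needs an explicit form of their isomorphism which lifts from a
residue field to the base ring.

\medskip
The paper is organized as follows.

Section 1 translates the problem into the language of bialgebras.

In Section 2 we construct a group-like series with a factorization adapted to
the Frobenius map, and we use it to describe the fibres of a universal bialgebra.

In Section 3 we prove the two decomposition theorems and give some examples.

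Section 4 is devoted to the counterexample.

\section{Preliminaries and Notations}

The ring $k$ is commutative. For a $k$-module $M$ and a $k$-algebra $K$ we write
$M_K=M\otimes K$ and $M^\vee=\Hom_k(M,k)$. As in \cite{NT}, $\HS_k(A;n)$ is the
group of HS-derivations of length $n$, and
$\IDer_k(A;n)=\{E_1\mid E\in\HS_k(A;n)\}$.

\begin{Def}
A \emph{parameter algebra} is a commutative $k$-algebra $R=k\oplus\m$, where
$\m$ is a nilpotent ideal. It is \emph{graded} if it has a grading with
$\m=\bigoplus_{d\geq1}R_d$. We denote by $\HS_k(A;R)$ the group of $R$-algebra
automorphisms of $A\otimes R$ which are the identity modulo $\m$. For $x\in\m$,
let $\nu(x)$ be the least $n\geq1$ with $x^{n+1}=0$. The elements
$E(x)=\sum E_i\otimes x^i$, with $E\in\HS_k(A;n)$ and $n\geq\nu(x)$, are called
\emph{elementary}.
\end{Def}

\begin{Def}
A subset $\X\subset\m$ is \emph{admissible} if $\m$ is a finitely generated
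projective $k$-module, $\X$ generates it, and (F) holds using only elements
$x\in\X$. We call $R$ \emph{admissible} if $\X=\m$ is admissible.
\end{Def}

Admissibility is preserved by base change. In a quotient by a monomial ideal,
the non-zero monomials of $\m$ form an admissible basis, because distinct
monomials cannot have the same non-zero $p^n$-th power.

\medskip
Let $B$ be a $k$-bialgebra, with coproduct $\Delta$, counit $\epsilon$ and
$B^+=\ker\epsilon$. We consider the group
$$G_B(R)=\{g\in1+B\otimes\m\mid\Delta g=g\otimes_Rg\}.$$
A \emph{curve of length $n$} in $B$ is an element $E=\sum E_it^i$ of
$G_B(k[t]/(t^{n+1}))$. Elementary elements $E(x)\in G_B(R)$ are defined as
above. Let $P_n(B)$ be the set of first coefficients $E_1$ of curves of length
$n$. Products of curves and the substitutions $t\mapsto ct$ show that it is a
$k$-module, and $P(B)=P_1(B)$ is the module of primitive elements. If $k$ is a
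$\Q$-algebra, the curves $\exp(\delta t)$ show that $P_n(B)=P(B)$.

Assume that $\m$ is finitely generated and projective. Let $H_R$ be the tensor
algebra of $\m^\vee$, and let $u\in1+\m^\vee\otimes\m$ be such that $u-1$
corresponds to $\Id_\m$. For any associative $k$-algebra $T$, the map
$\varphi\mapsto\varphi(u)$ is a bijection
\begin{equation}\label{univ}
\Hom_{k\text{-alg}}(H_R,T)\simeq1+T\otimes\m .
\end{equation}
The formulas $\Delta u=u\otimes_Ru$ and $\epsilon(u)=1$ make $H_R$ a
cocommutative bialgebra. Bialgebra maps $H_R\to B$ correspond to the elements of
$G_B(R)$. Likewise, any $D\in\HS_k(A;R)$ is $\varphi(u)$ for an algebra map
$\varphi:H_R\to\End_k(A)$. Writing $\Delta h=\sum h'\otimes h''$, we have
$$\varphi(h)(ab)=\sum\varphi(h')(a)\,\varphi(h'')(b)\qquad(a,b\in A)$$
for $h\in\m^\vee$, since $D$ is multiplicative, and hence for all $h$. Thus
$\varphi$ sends curves to HS-derivations. Consequently, \emph{a decomposition of
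$u$ into elementary factors gives one for every element of every $G_B(R)$ and
every $\HS_k(A;R)$}.

\medskip
Suppose that $pk=0$ for a prime $p$, and let $M^{(p)}$ denote the base change of
$M$ by the Frobenius map of $k$. A cocommutative bialgebra $B$ which is free over
$k$ has a \emph{Verschiebung} $V:B\to B^{(p)}$, defined by
$\langle f\otimes1,Vb\rangle=\langle f^p,b\rangle$ for $f\in B^\vee$. It is a
bialgebra map, natural in $B$ and compatible with base change, and it kills
$P(B)$. For $k=\F_p$ it is an endomorphism, and $V(g_{p\alpha})=g_\alpha$ for
every group-like series $\sum g_\alpha s^\alpha$, truncated or not.

Let $C$ be a connected graded cocommutative Hopf algebra over $\F_p$, of finite
dimension in each degree, with graded dual $C^*$. (No signs are involved: the
reader may double all degrees.) We use two classical facts from \cite{MM}.
\begin{itemize}
\item[(H1)] Borel's theorem \cite[7.11]{MM}:
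$C^*\simeq\F_p[v_a]/(v_a^{p^{e_a}})$ as an algebra, for a family of homogeneous
generators $v_a$ and exponents $1\leq e_a\leq\infty$, where $e_a=\infty$ means no
relation.
\item[(H2)] \cite[4.4, 6.11]{MM}: the subalgebra generated by $P(C)$ is the
restricted enveloping algebra $U(P(C))$, and $C$ is a free module over it, on
either side.
\end{itemize}

\begin{lem}\label{V}
With these notations:
\begin{itemize}
\item[(a)] $\ker V=C\cdot P(C)$.
\item[(b)] $P_n(C\otimes Q)=P(V^iC)\otimes Q$ for every field $Q\supset\F_p$ and
$p^i\leq n<p^{i+1}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The space $P(C)$ has a basis dual to the $v_a$. By (H2) and the
Poincar\'e--Birkhoff--Witt (PBW) theorem, the Hilbert series of $C/C\,P(C)$ is
that of $C$ divided by that of $\F_p[v_a]/(v_a^p)$. By (H1), this is the Hilbert
series of the subalgebra of $p$-th powers of $C^*$, which is dual to $VC$. So the
surjection $C/C\,P(C)\to VC$ is bijective.

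(b) A curve of length $n$ is an algebra map $C^*\to Q[t]/(t^{n+1})$ sending all
the $v_a$ into $(t)$ and almost all of them to $0$. Hence a primitive element
lies in $P_n$ if and only if it kills the $v_a$ with $e_a\leq i$. This means that
it kills the kernel of $f\mapsto f^{p^i}$, which is generated by the
$v_a^{p^{\max(0,e_a-i)}}$ with $e_a<\infty$. The orthogonal of that kernel is
$V^iC\otimes Q$.
\end{proof}

\section{A universal series}

We fix a prime $p$. The first lemma produces a Hopf algebra of non-commutative
Witt vectors. Such algebras go back to Ditters \cite{Di} and to Goerss, Lannes
and Morel \cite{GLM}; we include a short construction. Let
$Y=\Z_{(p)}\langle X_0,X_1,\dots\rangle$ be the free algebra with
$\deg X_j=p^j$. Let $Y_j$ be the subalgebra generated by $X_0,\dots,X_{j-1}$, and
put $\overline Y_j=Y_j/pY_j$.

\begin{lem}\label{witt}
There is a graded cocommutative Hopf algebra structure on $Y$ such that
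$V(\overline Y_{j+1})=\overline Y_j$ for all $j\geq0$.
\end{lem}

\begin{proof}
Let $X_0$ be primitive, and assume that the structure has been defined on $Y_j$,
$j\geq1$. The image $\overline Y_{j-1}$ of $V$ contains all elements of degree
$<p^{j-1}$, so the Frobenius map of $\overline Y_j^*$ is injective in those
degrees. Hence the relations in (H1) have degree $\geq p^j$. Lifting the
generators and using Nakayama's lemma, we see that $Y_j^*$ agrees with a
polynomial ring in degrees $<p^j$. Send the generator dual to $X_0$ to $t$ and
the others to $0$. We get a curve $\theta$ of length $p^j-1$ in $Y_j$, with
$\deg\theta_a=a$ and $\theta_1=X_0$.

We define $\Delta X_j$ by requiring $\theta+X_jt^{p^j}$ to be a curve. This
coproduct is coassociative and cocommutative. Modulo $p$ we have
$V(X_j)=\theta_{p^{j-1}}=cX_{j-1}+y$ with $y\in\overline Y_{j-1}^+$. The map
$V^{j-1}$ sends this element to $X_0$ and kills $y$, so $c\neq0$. Therefore
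$V(\overline Y_{j+1})=\overline Y_j$.
\end{proof}

Now let $W=\Z_{(p)}\langle X_{ij}\mid1\leq i\leq r,\ j\geq0\rangle$, graded by
$\N^r$ with $\deg X_{ij}=p^j\be_i$. We call $j$ the \emph{level} of $X_{ij}$. Put
$C=W/pW$, and let $C_j\subset C$ be generated by the letters of level $<j$. A
series in $s_1,\dots,s_r$ is \emph{isobaric} if the coefficient of $s^\alpha$ has
degree $\alpha$ for all $\alpha$.

\begin{prop}\label{theta}
There are a graded cocommutative Hopf algebra structure on $W$ and an isobaric
series $\Theta=\sum\Theta_\alpha s^\alpha\in W[[s]]$ such that:
\begin{itemize}
\item[(a)] $\Theta_0=1$, $\Delta\Theta=\Theta\otimes\Theta$ and
$\Theta_{p^j\be_i}=X_{ij}$.
\item[(b)] Modulo $p$ we have $\Theta=\Theta^{[0]}\Theta^{[1]}\Theta^{[2]}\cdots$,
where $\Theta^{[j]}\in C_{j+1}[[s_1^{p^j},\dots,s_r^{p^j}]]$ is isobaric and
$$\Theta^{[j]}=1+\sum_iX_{ij}s_i^{p^j}+
\big(\text{terms of order}\geq2\text{ in the }s_i^{p^j}\big).$$
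\end{itemize}
\end{prop}

\begin{proof}
We regard $W$ as the free product of $r$ copies of the Hopf algebra $Y$. Then the
$C_j$ are Hopf subalgebras and $V(C_{j+1})=C_j$.

\smallskip\noindent{\bf Step 1.}
As a left $C_j$-module, $C$ is free on the empty word and the words whose first
letter has level $\geq j$. Let $\kappa_j:C\to C/C_j^+C$ be the quotient map of
coalgebras. We claim that
\begin{equation}\label{coinv}
(\kappa_j\otimes1)\Delta c=1\otimes c\quad\Longleftrightarrow\quad c\in C_j.
\end{equation}
Indeed, write $c=\sum c_ww$ in this basis. Then
$(\kappa_j\otimes1)\Delta c=\sum\kappa_j(w')\otimes c_ww''$. Let $d$ be the
largest total degree of a word with $c_w\neq0$. The part of this tensor whose
first factor has total degree $d$ is $\sum_{|w|=d}\kappa_j(w)\otimes c_w\neq0$.
The claim follows.

Put $\OO=C^*$ and $\OO_j=(C/C_j^+C)^*\subset\OO$, and let $\mathfrak a_j$ be the
kernel of $\OO\to C_j^*$. The $\OO_j$ form a decreasing chain of subalgebras, and
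$\OO_j^+$ lies in total degrees $\geq p^j$. By duality, \eqref{coinv} says that
$\mathfrak a_j=\OO_j^+\OO$. From $V(C_{j+1})=C_j$ we get
\begin{equation}\label{frob}
f\in\OO_j\Longrightarrow f^p\in\OO_{j+1},\qquad\qquad
f^p\in\mathfrak a_{j+1}\Longleftrightarrow f\in\mathfrak a_j .
\end{equation}

\smallskip\noindent{\bf Step 2.}
Since $V$ is onto, $\OO$ is reduced, and so it is a polynomial ring by (H1). The
images of the $\OO_j^+$ filter $\OO^+/(\OO^+)^2$. Lifting a homogeneous basis
adapted to this filtration, we obtain polynomial generators $v_a\in\OO_{m_a}$
such that those with $m_a\geq j$ span the image of $\OO_j^+$. By \eqref{frob},
the element $v_{aj}=v_a^{p^{\max(0,j-m_a)}}$ lies in $\OO_j$.

We show by induction on $j$ that the $v_{aj}$ generate $\mathfrak a_j$. This is
clear for $j=0$. For $j\geq1$, the polynomial ring $\OO/(v_a\mid m_a\geq j)$ maps
onto $C_j^*$, bijectively on indecomposables. By (H1), the kernel is generated by
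$p$-th powers. If $f^p\in\mathfrak a_j$, then $f\in\mathfrak a_{j-1}$ by
\eqref{frob}. So $f^p$ is in the ideal generated by the $v_{a,j-1}^p$, which are
multiples of the $v_{aj}$. This completes the induction.

It follows that the Hilbert series of $\F_p[v_{aj}]$ is that of $C$ divided by
that of $C_j$. The same holds for $\OO_j$ by Step 1. Thus $\OO_j=\F_p[v_{aj}]$.

\smallskip\noindent{\bf Step 3.}
By Nakayama's lemma, homogeneous lifts of the $v_a$ are polynomial generators of
$W^*$. There is exactly one in degree $\be_i$. We take it dual to $X_{i0}$, and
it has $m_a=0$. Send it to $s_i$, for each $i$, and send all other generators to
$0$. This graded algebra map $W^*\to\Z_{(p)}[s]$ is
$f\mapsto\langle f,\Theta\rangle$ for an isobaric group-like series $\Theta$.

Modulo $p$, the map $V^j$ sends $\Theta_{p^j\be_i}$ to $X_{i0}$ and kills
$C_j^+$. So $X_{ij}$ occurs in $\Theta_{p^j\be_i}$ with a unit coefficient. We
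may therefore take the $\Theta_{p^j\be_i}$ as new free generators $X_{ij}$,
without changing the $C_j$. This proves (a).

\smallskip\noindent{\bf Step 4.}
We now work modulo $p$. By Step 2, $\OO_j$ is mapped into
$\F_p[s_1^{p^j},\dots,s_r^{p^j}]$. In other words, $\Theta_\alpha\in C_j^+C$
unless $\alpha\in p^j\N^r$. Introduce variables $\tau_i$ with $\tau_i^{p^j}=0$.
Then $\Theta(s+\tau)-\Theta(s)$ has its coefficients in the right ideal
$C_j^+C$. So the group-like series $g=\Theta(s+\tau)\Theta(s)^{-1}$ satisfies
$\kappa_j(g)=1$, and by \eqref{coinv} its coefficients lie in $C_j$.

Let $\rho_j:C\to C_j$ be the algebra retraction killing the letters of level
$\geq j$, and put $\Theta^{(j)}=\rho_j(\Theta)$. Then
$g=\rho_j(g)=\Theta^{(j)}(s+\tau)\Theta^{(j)}(s)^{-1}$. Hence
$(\Theta^{(j)})^{-1}\Theta$ is invariant under $s\mapsto s+\tau$, which means
that it is a series in the $s_i^{p^j}$. So is its image under $\rho_{j+1}$,
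$$\Theta^{[j]}:=(\Theta^{(j)})^{-1}\Theta^{(j+1)} .$$
The product of these series telescopes to $\Theta$. Finally, the lowest term of
$\Theta^{(j+1)}-\Theta^{(j)}$ is $\sum_iX_{ij}s_i^{p^j}$, and (b) follows.
\end{proof}

For $\bn=(n_1,\dots,n_r)$, let $W_\bn\subset W$ be generated by the $X_{ij}$ with
$j<n_i$. It contains every element of degree $\alpha$ when $\alpha_i<p^{n_i}$ for
all $i$, and so it is a Hopf subalgebra. If $k$ is a $\Z_{(p)}$-algebra and
$x_i\in\m$ satisfy $x_i^{p^{n_i}}=0$, then $\Theta(x)\in G_{W_\bn\otimes k}(R)$.

\begin{prop}\label{key}
Let $\X\subset\m$ be admissible. Assume that $\X=\m$, or that $R$ is graded and
$\X$ consists of homogeneous elements. Let $\p\subset k$ be a prime whose residue
field $K$ has characteristic $p$. Then there are $x_1,\dots,x_r\in\X$ and
$n_i\geq1$, with $x_i^{p^{n_i}}=0$, such that the bialgebra map
$$\psi:H_R\otimes k_\p\longrightarrow W_\bn\otimes k_\p,\qquad\psi(u)=\Theta(x),$$
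becomes bijective after tensoring with $K$.
\end{prop}

\begin{proof}
Put $\n=\m_K$ and $J_n=\{z\in\n\mid z^{p^n}=0\}$, and let $\n_j$ be the $K$-span
of the $p^j$-th powers in $\n$. Apply (F) to the perfect closure $\overline K$ of
$K$. It shows that $J_n$ is spanned by the images of the $x\in\X$ with
$x^{p^n}=0$, and that $J_n\otimes_K\overline K$ is the kernel of the $p^n$-th
power map of $\m_{\overline K}$. By the last property, elements of $\n$ which are
linearly independent modulo $J_j$ have linearly independent $p^j$-th powers.

Refine the chain of ideals $J_n$ by the ideals $J_{n-1}+\n^dJ_n$, or by the
$J_{n-1}+(J_n)_{\geq d}$ in the graded case. Each step between $J_{n-1}$ and
$J_n$ is killed by $\n$, and it is spanned by images of elements $x\in\X$ with
$x^{p^n}=0$. We obtain a basis $b_1,\dots,b_N$ of $\n$ with the following
properties, where $I_l=\langle b_l,\dots,b_N\rangle$:
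\begin{itemize}
\item $\n I_l\subset I_{l+1}$, and each $J_n$ is one of the $I_l$;
\item if $b_l\in J_n\setminus J_{n-1}$, then $b_l$ is the image of some $x\in\X$
with $x^{p^n}=0$.
\end{itemize}
Call $l$ \emph{free} if $b_l\notin I_{l+1}+\n_1$. Let $x_1,\dots,x_r$ be the lifts
of the $b_l$ with $l$ free, and let $n_i$ be the corresponding values of $n$. For
the other indices, we modify $b_l$ modulo $I_{l+1}$ so that $b_l\in\n_1$. These
$b_l$ then form a basis of $\n_1$.

By \eqref{univ} and Yoneda's lemma, we have to show that for every associative
$K$-algebra $T$ the map
$$\xi=(\xi_{ij})_{j<n_i}\longmapsto\Theta(x)|_{X=\xi}\in1+T\otimes_K\n
\qquad(\xi_{ij}\in T)$$
is bijective. Consider the subgroups $U_j=1+T\otimes_K\n_j$. By Proposition
\ref{theta}(b), the image of $\xi$ is $g_0g_1\cdots$, where
$g_j=\Theta^{[j]}(x)|_{X=\xi}\in U_j$ only depends on the entries of level
$\leq j$. So it is enough to prove that, once the entries of level $<j$ are
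fixed, $g_j$ runs exactly once through the cosets $U_j/U_{j+1}$.

The elements $c_l=b_l^{p^j}$, for $b_l\notin J_j$, form a basis of $\n_j$, and
$\n_jc_l\subset\langle c_{l+1},c_{l+2},\dots\rangle$. Those with $l$ not free form
a basis of $\n_{j+1}$. The others are the images of the $x_i^{p^j}$ with $n_i>j$,
and for them we write $\eta_l=\xi_{ij}$. Consider the map
$$(\eta_l)_l\longmapsto g_j\cdot\Big(1+\sum_{l\text{ not free}}\eta_l\otimes
c_l\Big)\in U_j .$$
Since $\Theta^{[j]}$ is isobaric, every term containing $\eta_l$ is a multiple of
$c_l$. Apart from $\eta_l\otimes c_l$ itself, all these terms lie in
$T\otimes_K\n_jc_l$. Hence the coefficient of $c_l$ is $\eta_l$ plus a function of
$\eta_1,\dots,\eta_{l-1}$. The map is therefore bijective, which is what we needed.
\end{proof}

\section{Main results}

The necessity of our conditions requires no hypothesis on $k$.

\begin{prop}\label{nec}
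Assume that, for every commutative $k$-algebra $A$, each element of $\HS_k(A;R)$
is a product of elementary factors $E(x)$. Then $R$ is admissible. If $R$ is
graded and the $x$ can be taken homogeneous, then the set of homogeneous elements
of $\m$ is admissible.
\end{prop}

\begin{proof}
Let $A=k\oplus(\m\oplus ke)$, where $\m\oplus ke$ is an ideal of square zero.
Define $D\in\HS_k(A;R)$ by $D(e\otimes1)=e\otimes1$ and
$D(v\otimes1)=v\otimes1+e\otimes v$ for $v\in\m$. Being a product of elementary
factors, $D$ is a finite sum $\Id+\sum\varphi_l\otimes y_l$ with
$\varphi_l\in\End_k(A)$ and $y_l\in\m$. The coefficient of $e$ gives
$f_l\in\m^\vee$ with $v=\sum f_l(v)y_l$ for all $v$. So $\m$ is finitely
generated and projective.

Let $K$ be as in (F), let $q=p^n$, and let $z\in\m_K$ satisfy $z^q=0$. Let
$J\subset R_K$ be the span of the images of the (homogeneous) $x\in\m$ with
$x^q=0$. It is an ideal. Take $A=K[y]/(y^q)$. Since $K$ is perfect, all
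HS-derivations of $A$ are $K$-linear. For $E\in\HS_k(A;m)$, write
$\sum E_i(y)t^i\equiv\sum c_it^i$ modulo $y$, with $c_i\in K$. The $q$-th power of
this series vanishes modulo $t^{m+1}$, so $c_i=0$ for $iq\leq m$. If $x^{m+1}=0$,
it follows that $\sum c_ix^i\in J$. Hence every elementary factor preserves the
ideal $(y,J)$ of $A\otimes R=R_K[y]/(y^q)$. Then so does the automorphism
$y\mapsto y+z$, and $z\in J$.
\end{proof}

\begin{prop}\label{lead}
Let $R$ be graded, let $\X$ be an admissible set of homogeneous elements, and let
$B$ be a $k$-bialgebra. If $g=1+g_d+g_{d+1}+\cdots\in G_B(R)$, with
$g_e\in B\otimes R_e$, then
$$g_d\in\sum_{x\in\X\cap R_d}P_{\nu(x)}(B)\otimes x .$$
Every element of $G_B(R)$ is a product of elementary factors $E(x)$ with
$x\in\X$. The same statements hold for $\HS_k(A;R)$, with $\IDer_k(A;n)$ in place
of $P_n(B)$.
\end{prop}

\begin{proof}
The second statement follows from the first by removing the lowest term
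repeatedly. For the first one, we may replace $R$ by $k\oplus R_{\geq d}$, for
which $\X\cap R_{\geq d}$ is admissible. By Section 1 we may then assume that
$B=H=H_R$ and $g=u$.

The modules $P_n(H)$ commute with localization (compare \cite[Lemma 1]{BR}).
Indeed, let $E$ be a curve in $H_\p$. A substitution $t\mapsto ct$ with
$c\notin\p$ clears the denominators of $E$, and a second one makes its finitely
many defining equations hold over $k$. So we may check the assertion at each
prime $\p$.

If the residue characteristic is $0$, then $k_\p$ is a $\Q$-algebra. The
assertion holds because $R_d^\vee\subset P(H)$ and $\X\cap R_d$ generates $R_d$.
Otherwise we apply Proposition \ref{key}. Give $X_{ij}$ the degree
$p^j\deg x_i$. Then $\psi$ is a graded map between modules which are free of
finite rank in each degree, so it is bijective by Nakayama's lemma. We have
$\psi(u_d)=\sum_{\deg x_i=d}X_{i0}\otimes x_i$. Finally, $X_{i0}$ is the first
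coefficient of $\Theta(0,\dots,t,\dots,0)$, which gives a curve in $W_\bn$ of
length $p^{n_i}-1\geq\nu(x_i)$.
\end{proof}

\begin{teo}\label{graded}
Let $k$ be any commutative ring and $R$ a graded parameter algebra. The following
properties are equivalent:
\begin{itemize}
\item[(i)] For every commutative $k$-algebra $A$, each $D\in\HS_k(A;R)$ is a
product of elementary factors $E(x)$ with $x$ homogeneous.
\item[(ii)] The module $\m$ is finitely generated and projective, and {\rm(F)}
holds with homogeneous elements $x$.
\end{itemize}
Moreover, let $\mathcal B$ be an admissible homogeneous basis of $\m$, with any
total order. For each $b\in\mathcal B$ and each $\delta\in\IDer_k(A;\nu(b))$,
choose a $\nu(b)$-integral $E^{b,\delta}$ of $\delta$. Then the ordered product
\begin{equation}\label{normal}
\prod_{b\in\mathcal B}\IDer_k(A;\nu(b))\longrightarrow\HS_k(A;R),\qquad
(\delta_b)\longmapsto\prod_{b\in\mathcal B}E^{b,\delta_b}(b),
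\end{equation}
is a bijection.
\end{teo}

\begin{proof}
The equivalence follows from Propositions \ref{nec} and \ref{lead}. In
\eqref{normal}, let $\Pi_d$ be the ordered product of the factors with
$\deg b<d$. Modulo $R_{>d}$, the whole product is
$\Pi_d+\sum_{\deg b=d}\delta_b\otimes b$. Let $D$ be given, and assume that the
$\delta_b$ with $\deg b<d$ have been found, so that $\Pi_d\equiv D$ modulo
$R_{\geq d}$. By Proposition \ref{lead}, applied to $\Pi_d^{-1}D$, there is
exactly one choice of the $\delta_b$ in degree $d$ for which $\Pi_{d+1}\equiv D$
modulo $R_{>d}$. We conclude by induction on $d$.
\end{proof}

\begin{nota}
For a monomial ideal, order the monomials ray by ray and collect the factors on
each ray. This gives the decomposition of \cite[Theorem 3.2]{NT}, for any
ordering of the rays. Its uniqueness is seen by comparing coefficients degree by
degree. If $E$ and $E'$ have length $m$, the commutator of $E(s_1)$ and $E'(s_2)$
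has lowest term $[E_1,E'_1]s_1s_2$, and $\nu(s_1s_2)=m$. So Proposition
\ref{lead} also contains the $m$-integrability of the bracket.
\end{nota}

Without a grading, the map $\psi$ has no finite rank pieces to which Nakayama's
lemma could be applied, and we need an approximation argument. In the next two
results, $k$ is a discrete valuation ring with uniformizer $\pi$, fraction field
$Q$ and residue field $K$ of characteristic $p$. The algebra $R$ is admissible
and $H=H_R$.

When $Q$ has characteristic $p$, we use the following remarks. The ideal
$J_i=\{x\in\m\mid x^{p^i}=0\}$ is a direct summand of $\m$. By (F), it induces
the kernel of the $p^i$-th power map over every perfect field. Hence $R/J_i$ is
admissible, and the linear map $(\m/J_i)^{(p^i)}\to\m$ given by $p^i$-th powers
is injective modulo $\pi$, so it is split injective. Its transpose is the
restriction of $V^i$ to $\m^\vee$. Putting $H_i=H_{R/J_i}\subset H$, we get
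\begin{equation}\label{image}
V^i(H)=H_i^{(p^i)},
\end{equation}
which is a direct summand of $H^{(p^i)}$. Also, by Proposition \ref{key}, each of
$H_K$ and $H_Q$ is obtained by extension of scalars from some $W_\bn/pW_\bn$. So
(H2) and Lemma \ref{V} apply to both.

\begin{lem}\label{prim}
If $Q$ has characteristic $p$, then $P(H)\to P(H_K)$ is surjective.
\end{lem}

\begin{proof}
The restricted Lie algebra $\g=P(H)$ is a saturated submodule of the free module
$H$. So $\g$ is free, $\g_Q=P(H_Q)$, and $\g_K$ is a restricted subalgebra of
$\mathfrak h=P(H_K)$. By the PBW theorem, $U=U(\g)$ is free over $k$ and
$U(\mathfrak h)$ is free over $U_K$. By (H2), $H_K$ is then a free right
$U_K$-module.

Let $L_\bullet$ be a free resolution of the left $U$-module $k$. Then
$L_\bullet\otimes K$ resolves $K$ over $U_K$. So $H\otimes_UL_\bullet$ is a
complex of free $k$-modules whose reduction has first homology
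$\Tor_1^{U_K}(H_K,K)=0$. By the universal coefficient theorem, its zeroth
homology $H/H\g$ is torsion-free.

Lemma \ref{V}(a) for $H_Q$ now gives $H\g=\ker V$. Since $V(H)$ is a direct
summand, the kernel of $V$ on $H_K$ is $H_K\g_K$. Thus
$H_K\g_K=H_K\mathfrak h$. By (H2) we get
$U(\mathfrak h)\g_K=U(\mathfrak h)\mathfrak h$, and the PBW theorem gives
$\g_K=\mathfrak h$.
\end{proof}

Let $\psi:H\to B=W_\bn\otimes k$ be given by Proposition \ref{key} for the
maximal ideal. Both modules are free, so $\psi$ is bijective modulo every
$\pi^M$. It is therefore injective, and we regard $H$ as a sub-bialgebra of $B$.
We have $H\cap\pi^MB=\pi^MH$, and so $H=B\cap H_Q$.

\begin{prop}\label{approx}
For every $M\geq1$, every curve in $B$ is congruent modulo $\pi^M$ to a curve of
the same length in $H$.
\end{prop}

\begin{proof}
We give $B_Q$ the ring topology defined by the $\pi^MB$. We first prove that, for
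every $m\geq1$:
\begin{itemize}
\item[(1)] $P_m(H_Q)$ is dense in $P_m(B_Q)$;
\item[(2)] as $\eta\in P_m(B_Q)$ tends to $0$, it is the first coefficient of a
curve of length $m$ tending to $1$.
\end{itemize}

\noindent{\bf Case 1:} $Q$ has characteristic $0$. Then $P_m=P$, and the curves
$\exp(\eta t)$ give (2). Let $B_{\leq d}$ be the part of total degree $\leq d$.
For some $N\geq1$, each of the finitely many generators $X$ of $B$ can be written
$X=h_X+\pi y_X$, with $h_X\in H$ and $y_X\in B_{\leq N}$. Replacing each letter of
a word by $h_X=X-\pi y_X$, we see that
$$B_{\leq d}\subset H+\sum_{j\geq1}\pi^jB_{\leq d+jN}\qquad\text{for all }d.$$
By induction, $B_{\leq d}\subset H+\sum_{j\geq l}\pi^jB_{\leq d+jN}$ for all $l$.

The Eulerian idempotent
$\mathsf e=\sum_{i\geq1}\frac{(-1)^{i-1}}{i}(\Id-\epsilon)^{*i}$, where $*$ is
convolution, projects any connected graded cocommutative Hopf algebra in
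characteristic $0$ onto its primitive elements \cite{Pa}. On $B_Q$ it preserves
the sub-bialgebra $H_Q$. Only the terms $i\leq d$ act on $B_{\leq d}$, so
$\mathsf e(B_{\leq d})\subset p^{-\lfloor\log_pd\rfloor}B$. Hence a primitive
element $\delta\in B_{\leq d}$ satisfies
$$\delta=\mathsf e(\delta)\in P(H_Q)+\sum_{j\geq l}\pi^jp^{-\lfloor\log_p(d+jN)
\rfloor}B\qquad\text{for all }l.$$
The coefficients tend to $0$ as $j\to\infty$, and (1) follows.

\smallskip\noindent{\bf Case 2:} $Q$ has characteristic $p$. Let
$p^i\leq m<p^{i+1}$ and $C=W_\bn/pW_\bn$. By Lemma \ref{V}(b) and \eqref{image},
$$P_m(B_Q)=P(V^iC)\otimes Q=P_m(C)\otimes Q,\qquad P_m(H_Q)=P(H_i)_Q .$$
An element of $P_m(B_Q)\cap\pi^MB$ is thus a sum $\sum c_aE^a_1$, with curves
$E^a$ in $C$ and $c_a\in\pi^Mk$. The curve $\prod E^a(c_at)$ gives (2). Since
$\psi$ commutes with $V$, it maps $H_i$ into $V^iC\otimes k$, bijectively modulo
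$\pi$. By Lemma \ref{prim} for $R/J_i$, the submodule
$P(H_i)\subset P(V^iC)\otimes k$ maps onto $P(V^iC)\otimes K$. So it is dense,
which gives (1).

\smallskip
Now fix $n$. In the topological group of curves of length $n$ in $B_Q$, let
$\Gamma$ be the closure of the subgroup of curves in $H_Q$. We show by descending
induction on $d$ that $\Gamma$ contains every curve $E\equiv1$ modulo $t^d$. This
is trivial for $d=n+1$. For $d\leq n$, put $m=\lfloor n/d\rfloor$. Proposition
\ref{lead} for $Q[t]/(t^{n+1})$ gives $E_d\in P_m(B_Q)$. By (1) and (2), we have
$E_d=F_1+F'_1$ for curves of length $m$, with $F$ in $H_Q$ and $F'$ arbitrarily
close to $1$. The curve $F'(t^d)^{-1}E\,F(t^d)^{-1}$ is $1$ modulo $t^{d+1}$, so
it lies in $\Gamma$. Hence $F'(t^d)^{-1}E\in\Gamma$, and $E\in\Gamma$ in the limit.

Thus a curve in $B$ is congruent modulo $\pi^MB$ to a curve in $H_Q$. The
coefficients of the latter lie in $B\cap H_Q=H$.
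\end{proof}

\begin{teo}\label{ungraded}
Let $k$ be a Dedekind domain, an Artinian ring or a $\Q$-algebra, and let $R$ be
any parameter algebra. The following properties are equivalent:
\begin{itemize}
\item[(i)] For every commutative $k$-algebra $A$, each $D\in\HS_k(A;R)$ is a
product of elementary factors.
\item[(ii)] The module $\m$ is finitely generated and projective, and {\rm(F)}
holds.
\end{itemize}
In that case, {\rm(i)} also holds for $R\otimes k'$ over any commutative
$k$-algebra $k'$.
\end{teo}

\begin{proof}
Proposition \ref{nec} gives (i)$\Rightarrow$(ii). Assume (ii), and put $H=H_R$.
Since $H_R$ commutes with base change, all that remains is to decompose $u$.

\smallskip\noindent{\bf Case 1:} $k$ is a $\Q$-algebra. As $\m$ is flat,
$u=\exp\lambda$ with $\lambda\in P(H)\otimes\m$. Suppose that
$\lambda=\sum\delta_i\otimes y_i$ with $\delta_i\in P(H)$ and $y_i\in\m^d$. By the
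Campbell--Hausdorff formula,
$\exp(\lambda)\prod\exp(-\delta_i\otimes y_i)=\exp\lambda'$, where $\lambda'$ has
the same form with $d+1$ instead of $d$. The process ends because $\m$ is
nilpotent.

\smallskip
For the other cases, note that $\Theta(x)$ is a product of elementary factors in
$G_{W_\bn\otimes k_\p}(R\otimes k_\p)$. Indeed, apply Proposition \ref{lead} to
$\Theta$ and the monomial algebra $k_\p[s]/(s_i^{p^{n_i}})$, and substitute $x_i$
for $s_i$.

\smallskip\noindent{\bf Case 2:} $k$ is Artinian. It is a finite product of local
rings, so we may assume that it is local. By Case 1 we may also assume that the
residue characteristic is positive. The map $\psi$ of Proposition \ref{key} is a
map of free modules which is bijective modulo a nilpotent ideal. So it is
bijective, and $u=\psi^{-1}(\Theta(x))$ is decomposable.

\smallskip\noindent{\bf Case 3:} $k$ is a Dedekind domain with fraction field
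$Q$. By Case 2, $u=\prod E^i(y_i)$ with curves $E^i$ in $H_Q$. Rescaling the
curves, we may assume that $y_i\in\m$. Choose $c\in k\setminus\{0\}$ with
$cE^i_j\in H^+$ for all $i$ and all $j\geq1$. If $g\in G_H(R)$ is congruent to $1$
modulo $c$, the bialgebra map $\varphi:H\to H$ with $\varphi(u)=g$ sends $H^+$
into $cH$. So the $\varphi(E^i)$ are curves in $H$, and
$g=\prod\varphi(E^i)(y_i)$. Therefore it is enough to find a product of elementary
factors which is congruent to $u$ modulo $c$.

Let $\p$ be a prime containing $c$. There is a product $\prod F^i(z_i)$, with
curves $F^i$ in $H_\p$, which is congruent to $u$ modulo $cH_\p$. In residue
characteristic $0$ this follows from Case 1. Otherwise, we apply Proposition
\ref{approx} to the factors of $\psi(u)=\Theta(x)$. Again we may assume that
$z_i\in\m$.

By the Chinese remainder theorem, there is $a\in k$ with $a\equiv1$ modulo
$ck_\p$ and $aF^i_j\in cH_{\mathfrak q}$ for all $i$, all $j\geq1$ and all maximal
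ideals $\mathfrak q\neq\p$; only finitely many $\mathfrak q$ impose a condition.
The $F^i(at)$ are then curves in $H$. The product $g_\p=\prod F^i(az_i)$ is
congruent to $u$ modulo $cH_\p$, and to $1$ modulo $cH_{\mathfrak q}$ for
$\mathfrak q\ne\p$. Hence the product of the finitely many $g_\p$ is congruent to
$u$ modulo $c$.
\end{proof}

\begin{cor}\label{field}
Let $R$ be an admissible parameter algebra over a field $k$, for instance any
finite-dimensional one if $k$ is perfect. Let $b_1,\dots,b_N$ be a basis of $\m$
such that the spaces $I_l=\langle b_l,\dots,b_N\rangle$ satisfy
$\m I_l\subset I_{l+1}$ and, in characteristic $p$, include the kernels of all the
$p^n$-th power maps. Then \eqref{normal} is bijective for this basis, with the
factors in any order.
\end{cor}

\begin{proof}
As in Theorem \ref{graded}, it suffices to show that $\delta$ is
$\nu(b_l)$-integrable whenever $D\equiv\Id+\delta\otimes b_l$ modulo $I_{l+1}$ for
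some $D\in\HS_k(A;R)$. This is clear in characteristic $0$. Otherwise we apply
Proposition \ref{key} to the admissible algebra $k\oplus I_l$. It shows that $D$
is the image of $\Theta(x)$, with $x_i\in I_l$. So $\delta$ is the image of
$\sum\lambda_iX_{i0}$, where $\lambda_i$ is the coefficient of $b_l$ in $x_i$. If
$\lambda_i\neq0$, the kernel of the $p^{n_i}$-th power map is not contained in
$I_{l+1}$, so it contains $b_l$. Thus $\nu(b_l)\leq p^{n_i}-1$, and $X_{i0}$ is
the first coefficient of a curve of that length.
\end{proof}

\begin{ej}
(a) Let $S$ be a graded $k$-algebra with $S_0=k\neq0$ and each $S_d$ free of
finite rank $r_d$. Assume that $S_K$ is reduced for every field $K$ over $k$.
This covers $k[t^2,t^3]$, $k[s_1,\dots,s_4]/(s_1s_4-s_2s_3)$ and the homogeneous
coordinate rings of Grassmannians. On the fibres of $R=S/S_{>M}$, the kernel of
the $p^n$-th power map is the part of degree $>M/p^n$. So any homogeneous basis
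is admissible, and \eqref{normal} gives a bijection
$$\HS_k(A;R)\simeq\prod_{d=1}^M\IDer_k(A;\lfloor M/d\rfloor)^{r_d}.$$

(b) Let $R$ be a torsion-free quotient of $\Z[s_1,\dots,s_r]/(s_1^2,\dots,s_r^2)$
by any relations without constant term, homogeneous or not. Then $\m$ is spanned
by elements of square zero, so $R$ is admissible. The decomposition theorem holds
for $R\otimes k$ over every ring $k$.

(c) Let $k$ be a field of characteristic $p$ and $c\in k\setminus k^p$. For
$R=k[s,t]/((s,t)^{p+1},s^p-ct^p)$, the element $s-c^{1/p}t$ violates (F). Hence
the decomposition theorem holds for all finite-dimensional parameter algebras
over a field if and only if the field is perfect.
\end{ej}

\section{A counterexample in dimension three}

Let $k=\F_2[a_1,a_2,a_3]$, let $\m=k^3$ with basis $\be_1,\be_2,\be_3$, and put
$a=(a_1,a_2,a_3)\in\m$. We define a product on $\m$ by
$$v\cdot w=d(v,w)\,a,\qquad\text{where }d(v,w)=\det(a,v,w).$$
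It is commutative, all triple products vanish, and $v^2=0$ for all $v\in\m$. So
$R=k\oplus\m$ is an admissible parameter algebra. We need a version of Specker's
classical theorem on the dual of $\Z^\N$.

\begin{lem}\label{specker}
Every $k$-linear map $\ell:k^\N\to k$ is a finite linear combination of
coordinates.
\end{lem}

\begin{proof}
Let $\ell_n$ be the value of $\ell$ on the $n$-th unit vector, and let $b$ be
$a_1$ or $1+a_1$. If $y_n\to0$ in the $b$-adic topology, then
$\ell(y)=\sum y_n\ell_n$ in that topology. Suppose that infinitely many $\ell_n$
are non-zero. Choose $y_n\to0$ so that the corresponding $y_n\ell_n$ have strictly
increasing finite $a_1$-adic valuations. The sums of all subseries are then
uncountably many elements of the countable ring $k$, which is absurd. So, after
subtracting a finite combination of coordinates, we may assume that all $\ell_n$
vanish. Every sequence is a sum $(a_1^ny_n)+((1+a_1)^nz_n)$, and hence $\ell=0$.
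\end{proof}

\begin{teo}\label{counter}
For the above admissible algebra $R$, there are a commutative $k$-algebra $A$ and
a $D\in\HS_k(A;R)$ which is not a product of elementary factors.
\end{teo}

\begin{proof}
Let $B=k[X_1,X_2,X_3]$ be the bialgebra with $(\Delta f)(v,w)=f(v+w+v\cdot w)$,
and let $A=B^\vee$ be its dual algebra. The action
$(f\lambda)(h)=\lambda(fh)$ of $B$ on $A$ satisfies
$f(\lambda\mu)=\sum(f'\lambda)(f''\mu)$. So the group-like element
$1+\sum X_i\otimes\be_i$ defines a $D\in\HS_k(A;R)$.

Assume that $D=\prod(\Id+\delta_l\otimes v_l)$, with derivations $\delta_l$ and
$v_l\in\m$. Since $\m^2\subset ka$, there is $\varphi\in\End_k(A)$ with
$\sum X_i\otimes\be_i=\sum\delta_l\otimes v_l+\varphi\otimes a$. In particular,
$X_1+a_1\varphi$ is a derivation of $A$. By Lemma \ref{specker}, the linear form
$\lambda\mapsto(\varphi\lambda)(1)$ on $A$ is evaluation at a \emph{polynomial}
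$f\in B$. The Leibniz rule, evaluated at $1$, says that $X_1+a_1f$ is primitive.
After dividing by $a_1$, this reads
$$f(v+w+d(v,w)a)+f(v)+f(w)=d(v,w).$$
Taking $w=ta$, we get $f(v+ta)=f(v)+f(ta)$. So $f(ta)$ is additive in $t$, and
$f(ta)=\sum_jf_{2^j}(a)t^{2^j}$, where $f_n$ is the component of degree $n$ in the
$X_i$. Our identity becomes
$$f(v+w)+f(v)+f(w)=\sum_{j\geq0}c_j\,d(v,w)^{2^j},\qquad
c_0=1+f_1(a),\quad c_j=f_{2^j}(a)\ \ (j\geq1).$$
The quadratic form $\omega=a_1X_2X_3+a_2X_1X_3+a_3X_1X_2$ has polar form $d$, and
$\omega(a)=a_1a_2a_3$. Put $q=2^j$ and compare the components of degree $2q$. We
find that $f_{2q}+c_j\omega^q$ is additive, so it is a $k$-linear combination of
the $X_i^{2q}$. Evaluating at $a$, we obtain
$$c_{j+1}\equiv c_j\,(a_1a_2a_3)^q\quad\text{modulo }(a_1^{2q},a_2^{2q},a_3^{2q}).$$
We have $c_0\equiv1$ modulo $(a_1,a_2,a_3)$. By induction,
$c_j\equiv(a_1a_2a_3)^{q-1}$ modulo $(a_1^q,a_2^q,a_3^q)$. Hence $c_j\neq0$ for
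all $j$, which is impossible because $f$ is a polynomial.
\end{proof}

\begin{nota}
Thus the grading cannot be omitted from Theorem \ref{graded}. Theorem
\ref{ungraded} holds for all regular domains of dimension $\leq1$, and it fails
for one of dimension $3$. Dimension $2$ is left open.
\end{nota}

\end{document}
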